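\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\bigO}{\mathcal O}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{Tr}}

\begin{document}
\title{An integral test for the rigidity\\ of soft and hard edge point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charlier and Claeys proved that the $k$-th point of the Airy, Bessel, Wright's generalized Bessel and Meijer-$\mathrm G$ processes is eventually within $(\frac1\pi+\epsilon)\log k$ mean spacings of its classical location. We show that the constant $\frac1\pi$ is optimal for all four processes. More precisely, we find up to constant factors the probability that the deviations cross a given barrier, and we characterize their almost sure envelope by an integral test.

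These results come from a general theorem whose only input is a set of exponential moment estimates, in which bounded multiplicative errors are allowed. We verify these estimates for determinantal processes whose kernel is a projection, not necessarily orthogonal, that is close to the sine kernel on dyadic blocks.
\end{abstract}

\noindent{\small{\sc AMS Subject Classification (2020)}: 60B20, 60G55, 60G70, 41A60, 47B35.}

\noindent{\small{\sc Keywords}: Rigidity, Integral test, Exponential moments, Log-correlated fields, Muttalib--Borodin ensembles, Product random matrices.}

\section{Introduction and statement of results}

The ordered eigenvalues of a large random matrix stay very close to deterministic positions, and for many models the size of the largest displacement is known. Its leading order has been found for the Circular Unitary Ensemble \cite{ABB}, the Sine$_\beta$ process \cite{HP}, unitary invariant ensembles \cite{CFLW,DL,LY}, and Wigner matrices and $\beta$-ensembles \cite{BLZ}. For circular $\beta$-ensembles, which are generated by a recursion with independent coefficients, the extremes of the characteristic polynomial are understood down to order one \cite{CMN,PZ}.

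Less is known about the infinite point processes that appear at the edges of the spectrum. Let $x_1<x_2<\cdots$ be the points of the reflected Airy process, the Bessel process, Wright's generalized Bessel process or the Meijer-$\mathrm G$ process, and let $\mu(s)$ be the leading term of the expected number of points below $s$. Charlier and Claeys \cite{CC}, improving on \cite{CG,Zhong} in the Airy case, proved that for small $\epsilon>0$ and large $k_0$,
\begin{equation}\label{old}
\PP\Big(\sup_{k\ge k_0}\frac{|\mu(x_k)-k|}{\log k}>\frac{\sqrt{1+\epsilon}}{\pi}\Big)\le \frac{C\,k_0^{-\epsilon/2}}{\epsilon}.
\end{equation}
They obtained this from a general theorem \cite[Theorem 1.2]{CC}, later extended in \cite{CL}, which uses the exponential moment of the counting function at a single point. In \cite[Remark 1.3]{CC} they explain that such information gives no sharp lower bound, and they predict that their upper bound is close to optimal. We know of no proof of this in the literature.

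In this paper we confirm the prediction for all four processes, we find the exact order of the probability in \eqref{old}, and we determine the lower order corrections to the envelope $\frac1\pi\log k$. We write $f\asymp g$ if $f/g$ lies between two positive constants, and $\log_j$ for the $j$ times iterated logarithm. The constants $c,C>0$ may change from line to line.

\paragraph{General rigidity theorem.}
Consider a locally finite point process on $\R$ with points $x_1\le x_2\le\cdots$, and a nondecreasing function $\mu$ that tends to $+\infty$. For positive integers $k,l$, set
\[
h(k)=\#\{j:\mu(x_j)\le k\}-k,\qquad \ell(k,l)=\log\frac{k+l}{1+|k-l|}.
\]
For finitely supported complex sequences $\lambda,\lambda'$, write $\br{\lambda,h}=\sum\lambda_kh(k)$ and $\ell(\lambda,\lambda')=\sum\lambda_k\lambda'_l\,\ell(k,l)$.

\begin{assumptions}\label{ass}
There is $a>0$ such that for every $M>0$ the following holds with some $C,\delta>0$.
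\begin{enumerate}
\item[(1)] $\big|\E e^{\br{\lambda,h}}\big|\le C\big|e^{\frac a2\ell(\lambda,\lambda)}\big|$ whenever $\|\lambda\|_1\le M$ and $\|\im\lambda\|_1\le\delta$.
\item[(2)] $\E e^{\gamma h(k)}\ge C^{-1}k^{a\gamma^2/2}$ for all $k\ge1$ and $\gamma\in[-M,M]$.
\item[(3)] $\E e^{\gamma h(k)+\gamma'h(l)}=(1+o(1))\,\E e^{\gamma h(k)}\,\E e^{\gamma'h(l)}$ as $l/k\to\infty$, uniformly for $\gamma,\gamma'\in[-M,M]$.
\end{enumerate}
\end{assumptions}

The constant $a$ has the same meaning as in \cite{CC}. Condition (1) forces the process to have infinitely many points. Let $\Delta_k$ denote any one of the three quantities
\[
\frac{\mu(x_k)-k}{\sqrt{2a}},\qquad \frac{k-\mu(x_k)}{\sqrt{2a}},\qquad\frac{|\mu(x_k)-k|}{\sqrt{2a}},
\qquad\text{and let}\quad \Delta_n^*=\max_{e^n\le k<e^{n+1}}\Delta_k .
\]

\begin{theorem}\label{main} {\bf (Sharp rigidity)}
Suppose that Assumptions \ref{ass} hold, and let $A\ge1$. There is $n_0$ such that, uniformly over all sets $\mathcal N$ of integers $n\ge n_0$ and all numbers $\psi_n\in[1,An]$,
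\begin{equation}\label{mainest}
\PP\big(\Delta^*_n>u_n\text{ for some }n\in\mathcal N\big)\asymp\min(1,\Lambda),
\end{equation}
where
\[
u_n=n-\tfrac34\log n+\psi_n,\qquad p_n=\psi_n\,n^{-3/2}e^{n-u_n^2/n},\qquad \Lambda=\sum_{n\in\mathcal N}p_n .
\]
Moreover, the probability in \eqref{mainest} tends to $1$ uniformly as $\Lambda\to\infty$, and it equals $1$ if $\Lambda=\infty$.
\end{theorem}

\begin{corollary}\label{cor}
Under Assumptions \ref{ass}, the following holds.
\begin{enumerate}
\item[(i)] For large $k_0$, uniformly for $\epsilon$ in any bounded subset of $[0,\infty)$,
\begin{equation}\label{rate}
\PP\Big(\sup_{k\ge k_0}\frac{\Delta_k}{\log k}>\sqrt{1+\epsilon}\Big)\asymp\frac{k_0^{-\epsilon}}{\sqrt{\log k_0}}\Big(1+\frac{\log_2k_0}{1+\epsilon\log k_0}\Big).
\end{equation}
\item[(ii)] {\bf (Integral test)} For every nondecreasing function $\psi\ge1$,
\[
\PP\Big(\Delta_k>\log k-\tfrac34\log_2k+\psi(\log k)\text{ infinitely often}\Big)=
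\begin{cases}0&\text{if }\int^\infty\psi(t)e^{-2\psi(t)}dt<\infty,\\ 1&\text{otherwise.}\end{cases}
\]
\item[(iii)] The random variables $\max_{k\le k_0}\Delta_k-\log k_0+\frac34\log_2k_0$, $k_0\ge3$, are tight.
\end{enumerate}
\end{corollary}

\begin{remark}
Criteria that deduce the leading order of a maximum from exponential moments were given in \cite{LP,CFLW}. Order one precision with bounded errors in the covariance is known for Gaussian fields \cite{DRZ}. Theorem \ref{main} reaches this precision without a Gaussian, Markov or determinantal structure. We do not identify the constants implicit in \eqref{mainest}, nor a limit law in (iii).
\end{remark}

\paragraph{Outline of the proof of Theorem \ref{main}.}
In Section \ref{s2} we apply Bramson's barrier method \cite{Bramson} to averages of $h$ over nested intervals. The new ingredient is Lemma \ref{comp}, which compares these averages with a Gaussian vector. It applies to slowly varying test functions, and its error is \emph{relative} and independent of the dimension. Small barrier probabilities can therefore be transferred from Brownian motion. The lemma combines the mod-Gaussian point of view \cite{FMN} with a coefficient bound known from Bohr's problem on the $\ell^1$ ball \cite{Aiz}. Band-limited approximations of barriers were used for the Riemann zeta function in \cite{ABR}.

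\paragraph{Exponential moments for determinantal processes.}
Let $P(X,Y)=\frac{\sin\pi(X-Y)}{\pi(X-Y)}$ be the sine kernel. Let $\chi_i$ be the indicator of $I_i$, where $I_0=(0,1)$ and $I_i=[2^{i-1},2^i)$ for $i\ge1$. We call a kernel $E$ \emph{negligible} if, in trace norm,
\[
\|\chi_iE\chi_j\|_1\le C\,2^{-c|i-j|}\qquad\text{for all }i,j\ge0 .
\]
By the Schur test, such a kernel defines a bounded operator on $L^2(0,\infty)$.

\begin{theorem}\label{dpp}
Suppose that the points $\mu(x_k)$ form a determinantal process on $(0,\infty)$ with kernel $K$, in the sense that $\E\exp\sum_kf(\mu(x_k))=\det(1+(e^f-1)K)$ for bounded $f$ with bounded support. Suppose that $K-P$ is negligible and that $K^2=K$. If condition (2) of Assumptions \ref{ass} holds with $a=\frac1{2\pi^2}$, then so do conditions (1) and (3).
\end{theorem}

The kernel $K$ need not be Hermitian, which is essential for the hard edge processes below.

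\paragraph{Rigidity for the Airy, Bessel, Wright's generalized Bessel and Meijer-$\mathrm G$ processes.}
The reflected Airy process has the kernel
\[
\mathbb K(x,y)=\frac{{\rm Ai}(-x){\rm Ai}'(-y)-{\rm Ai}'(-x){\rm Ai}(-y)}{y-x},\qquad x,y\in\R .
\]
We set $\mu(s)=\frac2{3\pi}s^{3/2}$ for $s\ge1$ and extend $\mu$ to a diffeomorphism from $\R$ onto $(0,\infty)$.

Wright's generalized Bessel process and the Meijer-$\mathrm G$ process live on $(0,\infty)$. Their kernels are \cite{CGS}, \cite[Section 3]{CC}
\begin{equation}\label{MB}
\mathbb K(x,y)=\frac1{4\pi^2}\int_{\mathcal C}du\int_{\widetilde{\mathcal C}}dv\,\frac{F(u)}{F(v)}\frac{x^{-u}y^{v-1}}{u-v},
\end{equation}
where $F$ is, respectively,
\[
F^{\rm Wr}(z)=\frac{\Gamma(z+\frac\alpha2)}{\Gamma\big((1+\frac\alpha2-z)/\theta\big)},\qquad
F^{\rm Me}(z)=\frac{\Gamma(z)\prod_{j=1}^q\Gamma(1+\mu_j-z)}{\prod_{j=1}^r\Gamma(1+\nu_j-z)}.
\]
Here $\theta>0$ and $\alpha>-1$, while $r>q\ge0$, $\nu_j\ge0$ and $\mu_j>\nu_j$ are integers. The contours are oriented upward and lie in $\re u\le\frac12-\epsilon_0$ and $\re v\ge\frac12+\epsilon_0$ for a small $\epsilon_0>0$. They end in rays that are neither horizontal nor vertical. The poles of $F$ are to the left of $\mathcal C$, and those of $1/F$ are to the right of $\widetilde{\mathcal C}$. We set
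\begin{equation}\label{mu}
\mu(s)=\frac{\sin\pi\rho}{\pi\rho}\,\theta^{1-\rho}s^\rho,
\end{equation}
with $\rho=\frac\theta{1+\theta}$ in the first case, and with $\theta=1$, $\rho=\frac1{1+r-q}$ in the second. The Bessel process is the image of Wright's process with $\theta=1$ under $x\mapsto4x$, and for it $\mu(s)=\sqrt s/\pi$. These functions $\mu$ are the same as in \cite{CC}.

We use the following known result. For each of the four processes there is a continuous function $\mathsf C>0$ such that, uniformly for $\gamma$ in compact subsets of $\R$,
\begin{equation}\label{onepoint}
\E e^{\gamma h(k)}=\mathsf C(\gamma)\,k^{\gamma^2/(4\pi^2)}(1+o(1)),\qquad k\to\infty .
\end{equation}
See \cite{BB,CC2} for the Airy process, \cite{Ch} for the Bessel process, and \cite[Theorems 1.8 and 1.16]{CC} for the other two.

\begin{theorem}\label{edge} {\bf (Rigidity for the edge processes)}
For all parameter values above, the four processes satisfy Assumptions \ref{ass} with $a=\frac1{2\pi^2}$. Hence Theorem \ref{main} and Corollary \ref{cor} hold with $\sqrt{2a}=\frac1\pi$. In particular, the probability in \eqref{old} has the order given in \eqref{rate}, and almost surely
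\begin{equation}\label{lil}
\limsup_{k\to\infty}\frac{\pi|\mu(x_k)-k|-\log k+\frac14\log_2k-\log_3k}{\log_4k}=\frac12 .
\end{equation}
\end{theorem}

\paragraph{Outline of the proofs of Theorems \ref{dpp} and \ref{edge}.}
Condition (1) involves arbitrarily many discontinuities at arbitrary distances from each other, so we use operator theory instead of Riemann--Hilbert problems. In Section \ref{s3} we first treat the sine kernel. Related uniform estimates for Toeplitz determinants are in \cite{Fahs,BD}. We then pass from $P$ to $K$, using a regularization of the determinant that is familiar from Szeg\H o-type theorems \cite{Ehr}. In Section \ref{s4} we analyse \eqref{MB} by steepest descent and prove that it is a reproducing kernel. For a different non-Hermitian kernel, the latter property was recently proved in \cite{Ber}. Section \ref{s5} completes the proof of Theorem \ref{edge}.

\section{Proof of Theorem \ref{main}}\label{s2}

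In this section Assumptions \ref{ass} are in force, and $\eta$ denotes either $h/\sqrt a$ or $-h/\sqrt a$.

\subsection{Gaussian comparison}

A \emph{statistic} is a random variable $V=\br{\lambda,\eta}$ with $\lambda$ real and $\|\lambda\|_1\le2$. For two statistics we write $\ell[V,V']=\ell(\lambda,\lambda')$. Fix a large constant $M$. A centered Gaussian vector $(W_i)$ is a \emph{model} for a vector of statistics $(V_i)$ if $|\E W_iW_j-\ell[V_i,V_j]|\le M$ for all $i,j$. Repeated coordinates are allowed.

\begin{lemma}\label{comp}
Let $W$ be a model for $V=(V_1,\dots,V_d)$, and let $g\in\R^d$ with $\|g\|_1\le M$. Let $\Phi(s)=\prod_i\phi_i(s_i)$, where the $\phi_i$ are smooth and positive and $|\phi_i^{(m)}|\le\epsilon_i^m\phi_i$ for all $m\ge1$. There is a constant $C$, depending only on $M$ and the process, such that if $\sum\epsilon_i\le1/C$, then
\[
\left|\frac{\E[e^{\br{g,V}}\Phi(V)]}{\E[e^{\br{g,W}}\Phi(W)]}-\frac{\E e^{\br{g,V}}}{\E e^{\br{g,W}}}\right|\le C\sum_i\epsilon_i ,
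\]
and both ratios are at most $C$.
\end{lemma}

\begin{proof}
Let $\Theta(z)=\E e^{\br{g+z,V}}/\E e^{\br{g+z,W}}=\sum_\alpha c_\alpha z^\alpha$. By condition (1) and the definition of a model, there are $r,C_0>0$, independent of $d$, such that $|\Theta(z)|\le C_0$ for complex $z$ with $\|z\|_1\le r$. For $|\alpha|=m\ge1$, Cauchy's estimate on the polydisc with radii $r\alpha_i/m$ gives
\[
|c_\alpha|\le C_0r^{-m}\frac{m^m}{\prod\alpha_i^{\alpha_i}}\le C_0\Big(\frac er\Big)^m\frac{m!}{\alpha!}.
\]
By the multinomial theorem,
\begin{equation}\label{bohr}
\sum_{|\alpha|=m}|c_\alpha|\prod_i\epsilon_i^{\alpha_i}\le C_0\Big(\frac er\sum_i\epsilon_i\Big)^m .
\end{equation}
Assume that $\sum\epsilon_i\le r/(2e)$. We claim that
\begin{equation}\label{series}
\E[e^{\br{g,V}}\Phi(V)]=\sum_\alpha c_\alpha\,\E[e^{\br{g,W}}\partial^\alpha\Phi(W)].
\end{equation}
With $e^{\br{z,\cdot}}$ in place of $\Phi$, this is the definition of $\Theta$. Comparing Taylor coefficients in $z$, we obtain it for all polynomials. The Taylor polynomials $\Phi_N$ of $\Phi$ converge pointwise to $\Phi$ together with all derivatives, and
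$|\partial^\alpha\Phi_N(s)|\le\Phi(0)\prod_i\epsilon_i^{\alpha_i}e^{\epsilon_i|s_i|}$.
So \eqref{series} follows from \eqref{bohr} and dominated convergence. Finally $|\partial^\alpha\Phi|\le\Phi\prod\epsilon_i^{\alpha_i}$, and we bound the terms with $\alpha\ne0$ in \eqref{series} by \eqref{bohr}.
\end{proof}

We apply the lemma to products built from an increasing function $\phi:\R\to(0,1)$ with
\begin{equation}\label{phi}
\phi(s)+\phi(-s)=1,\qquad \phi(-s)\le C(1+s)^{-100}\ \ (s\ge0),\qquad |\phi^{(m)}|\le\phi\ \ (m\ge1).
\end{equation}
To construct it, fix an even Schwartz function $\kappa\ge0$ with integral $1$ and Fourier transform supported in $[-1,1]$. Integration by parts gives $|\kappa^{(m)}(s)|\le C^{m+1}(1+|s|)^{-101}$. The convolution of $\kappa$ with $(1+|s|)^{-101}$ satisfies bounds of the same form and is at least $c(1+|s|)^{-101}$. Its normalized primitive satisfies \eqref{phi} after a dilation.

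\subsection{Barrier estimates}

For an integer $m\ge1$ and $t\in[0,m]$, put $\br t=\br t_m=1+\min(t,m-t)$. Let $\mathcal T_m$ be the set of integers $j\in[0,m]$ for which $\min(j,m-j)$ is a perfect cube. It contains $0$ and $m$, and the gap of $\mathcal T_m$ that contains $t$ has length at most $C\br t^{2/3}$. For $L\ge1$ and a path $U$, define
\[
\Phi_m^\pm(U)=\phi(U_m/L)^2\,\phi(-U_m/L)^2\prod_{j\in\mathcal T_m\setminus\{0,m\}}\phi\Big(\frac{U_j\mp2\br j^{0.4}}{L\br j^{0.35}}\Big).
\]
Since $3\cdot0.35>1$, these products satisfy the hypothesis of Lemma \ref{comp} with $\sum\epsilon_i=\bigO(1/L)$, uniformly in $m$. We always take $L$ large enough for that lemma to apply. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{bm}
Let $U_t=y+bt-B_t$, where $B$ is a standard Brownian motion.
\begin{enumerate}
\item[(a)] For $y\ge0$ and $b\in\R$, we have $\E\Phi^\pm_m(U)\le C_L(1+y)m^{-3/2}$. This remains true if any one factor $\phi$ is deleted from $\Phi_m^\pm$.
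\item[(b)] For $1\le y\le Am$ and $b=-y/m$, we have $\E\Phi_m^+(U)\ge c_{L,A}\,y\,m^{-3/2}$.
\end{enumerate}
\end{lemma}

Let $n$ be large and let $k\in[\frac12e^n,3e^n]$ be an integer. For $1\le j\le n$, let $S_j(k)$ be the average of $\eta$ over the dyadic interval of $2^{\lfloor(n-j)/\log2\rfloor}$ integers that contains $k$. Put $S_0(k)=0$, and note that $S_n(k)=\eta(k)$. For two intervals $I,J$ of integers, the average of $\log(1+|x-x'|)$ over $I\times J$ is $\log(1+\operatorname{diam}(I\cup J))+\bigO(1)$. Hence
\begin{equation}\label{cov}
\ell[S_i(k),S_j(l)]=\min\{i,\ j,\ n-\log(1+|k-l|)\}+\bigO(1),\qquad 0\le i,j\le n.
\end{equation}
In particular, Brownian motion at integer times is a model for $S(k)$. We set
\[
\gamma_0=\gamma_0(n)=\sqrt2\Big(1-\frac{3\log n}{4n}\Big)\ge1,\qquad \mathfrak p_n(y)=y\,e^{-\gamma_0y-y^2/(2n)} .
\]
Then $\sqrt2u_n=\gamma_0n+\sqrt2\psi_n$ and $p_n\asymp\mathfrak p_n(\sqrt2\psi_n)$. For a path $S=(S_1,\dots,S_m)$ with $m\le n$, and for $w\ge0$ and $H\ge1$, define the event
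\[
\mathcal B(S,w,H)=\big\{w+\gamma_0j-S_j\ge-\br j_m^{0.4}\text{ for }0<j<m,\quad |w+\gamma_0m-S_m|\le H\big\}.
\]

\begin{lemma}\label{ballot}
If a Brownian motion is a model for $S$, then, uniformly for bounded $\gamma\ge0$,
\[
\PP(\mathcal B(S,w,H))\le C_H\,(1+w)\exp\big(-m-\gamma w+\tfrac12(\gamma-\gamma_0)^2m\big).
\]
If two independent Brownian motions are a model for $(S,S')$, then $\PP(\mathcal B(S,w,H)\cap\mathcal B(S',w',H))$ is at most a constant times the product of the two bounds. Here each path may have its own $m$ and $\gamma$.
\end{lemma}

\begin{proof}
Let $U_j=w+\gamma_0j-S_j$. On $\mathcal B(S,w,H)$, the factor of $\Phi^-_m(U)$ with index $j$ is at least $\phi(\br j^{0.05}/L)$. By \eqref{phi}, the product of these numbers is bounded below. So the indicator of the event is at most $C_He^{-\gamma U_m}\Phi_m^-(U)$. Lemma \ref{comp}, Girsanov's theorem and Lemma \ref{bm}(a) bound the probability by
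\[
C_H(1+w)m^{-3/2}\exp\big(-\gamma w+\tfrac12(\gamma-\gamma_0)^2m-\tfrac12\gamma_0^2m\big).
\]
It remains to note that $m^{-3/2}e^{-\gamma_0^2m/2}\le e^{-m}(n^{m/n}/m)^{3/2}\le Ce^{-m}$ for $1\le m\le n$. For two paths, apply Lemma \ref{comp} to the product of the two majorants. The Gaussian expectation then factorizes.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{upper}
For $1\le y\le An$, we have
$\PP\big(\max_{\frac12e^n\le k\le3e^n}\eta(k)>\gamma_0n+y\big)\le C_A\,\mathfrak p_n(y)$.
\end{proposition}

\begin{proof}
Let $b_j=y+\gamma_0j+\br j_n^{0.4}-1$. If $\eta(k)>\gamma_0n+y=b_n$, let $m\ge1$ be the first index with $S_m(k)>b_m$. Put $r=\lfloor S_m(k)-b_m\rfloor$ and $w=y+r+\br m_n^{0.4}$. Since $\br j_n\le\br j_m+\br m_n$ for $j\le m$, the path $S=(S_j(k))_{j\le m}$ satisfies $\mathcal B(S,w,1)$.

The dyadic intervals are nested, so only $\bigO(e^m)$ different paths of length $m$ occur as $k$ varies. We apply Lemma \ref{ballot} with $\gamma=\gamma_0+y/n$, for which $-\gamma y+\frac12(\gamma-\gamma_0)^2m\le-\gamma_0y-y^2/(2n)$. A union bound then shows that the probability is at most
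\[
C\,\mathfrak p_n(y)\sum_{m=1}^n\sum_{r\ge0}\big(1+r+\br m_n^{0.4}\big)e^{-r-\br m_n^{0.4}}\le C\,\mathfrak p_n(y).\qedhere
\]
\end{proof}

\subsection{The lower bound}

Let $J_n$ be the set of integers in $[\frac32e^n,2e^n]$.

\begin{proposition}\label{lower}
For $A\ge1$ and $\varepsilon>0$ there are $H,n_1,C$ such that, for every finite nonempty set $\mathcal N$ of integers $n\ge n_1$ and all $y_n\in[1,An]$,
\[
\PP\Big(\max_{k\in J_n}\eta(k)\ge\gamma_0(n)n+y_n-H\text{ for some }n\in\mathcal N\Big)\ge\Big(1+\varepsilon+\frac C{\sum_{n\in\mathcal N}\mathfrak p_n(y_n)}\Big)^{-1}.
\]
\end{proposition}

\begin{proof}
When $n$ is fixed, we write $y=y_n$, $\gamma=\gamma_0+y/n$, $\mathfrak p_n=\mathfrak p_n(y)$ and $\br j=\br j_n$. For $k\in J_n$, put
\[
U_j(k)=y+\gamma_0j-S_j(k),\qquad \xi_k=e^{-\gamma U_n(k)}\Phi_n^+(U(k)).
\]
Let $\varepsilon'>0$ be small in terms of $\varepsilon$.

\medskip\noindent\textbf{Step 1: moments of the weights.}
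Let $\mathfrak g_n$ be the value of $\E\xi_k$ when $S(k)$ is replaced by Brownian motion. By Girsanov's theorem and Lemma \ref{bm},
\[
\mathfrak g_n\asymp y\,n^{-3/2}e^{-\gamma^2n/2}\asymp e^{-n}\mathfrak p_n,
\]
with constants that depend on $L$. By conditions (1) and (2), $\vartheta_k:=e^{-\gamma^2n/2}\E e^{\gamma\eta(k)}\asymp1$. Lemma \ref{comp} gives $\E\xi_k=(\vartheta_k+\bigO(1/L))\mathfrak g_n$.

For $k\in J_n$, all averaging intervals lie in $[1.1e^n,2.4e^n]$. So if $l\in J_{n'}$ with $n'\neq n$, then $\ell[S_i(k),S_j(l)]=\bigO(1)$, and two independent Brownian motions are a model for $(S(k),S(l))$. By Lemma \ref{comp} and condition (3),
\[
\E\xi_k\xi_l=\big(\vartheta_k\vartheta_l+o(1)+\bigO(1/L)\big)\mathfrak g_n\mathfrak g_{n'}\qquad\text{as }|n-n'|\to\infty .
\]
We now fix $L$ and $n_2$ so large that
\begin{equation}\label{far}
\E\xi_k\asymp e^{-n}\mathfrak p_n,\qquad\text{and}\qquad \E\xi_k\xi_l\le(1+\varepsilon')\,\E\xi_k\,\E\xi_l\quad\text{if }|n-n'|\ge n_2 .
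\end{equation}

\medskip\noindent\textbf{Step 2: truncation.}
Let $\bar U$ be the linear interpolation of $U=U(k)$ between the times in $\mathcal T_n$. Let $G_k$ be the event that
\begin{enumerate}
\item[(i)] $|U_n|\le H$;
\item[(ii)] $U_j\ge\br j^{0.4}-H$ for all $j\in\mathcal T_n\setminus\{0,n\}$;
\item[(iii)] $\bar U_j-U_j\le z_j:=\br j^{0.35}+H$ for all $0\le j\le n$.
\end{enumerate}
For large $H$, on $G_k$ we have
\begin{equation}\label{good}
U_j\ge c\br j^{0.4}-\br j^{0.35}-2H-1\ge\br j^{0.35}-3H,\qquad 0\le j\le n .
\end{equation}
If (i) fails, or if (ii) fails at $j$, then a specified factor of $\Phi_n^+$ is small. We bound the expectation of the rest of $\xi_k$ by Lemmas \ref{comp} and \ref{bm}(a). The total contribution of these failures to $\E\xi_k$ is at most
\[
C\mathfrak g_n\Big[\phi\Big(-\frac HL\Big)+\sum_{j\in\mathcal T_n}\phi\Big(-\frac{\br j^{0.4}+H}{L\br j^{0.35}}\Big)\Big].
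\]
If (iii) fails at $j$, then $2\phi((\bar U_j-U_j-z_j)/L)\ge1$. We insert this extra factor and apply Lemma \ref{comp}, noting that $\bar U_j-U_j$ is a statistic. In the Brownian model, $\bar U_j-U_j$ is centered Gaussian with variance at most $C\br j^{2/3}$, and it is independent of the values on $\mathcal T_n$. So these failures contribute at most
\[
C\mathfrak g_n\sum_{j=0}^n\Big(z_j^{-100}+e^{-cz_j^2/\br j^{2/3}}\Big).
\]
By dominated convergence, both bounds are $o(\mathfrak g_n)$ as $H\to\infty$, uniformly in $n$. We fix $H$ such that $\E[\xi_k\one_{G_k}]\ge(1-\varepsilon')\E\xi_k$. Then $Z_n=\sum_{k\in J_n}\xi_k\one_{G_k}$ satisfies $\E Z_n\asymp\mathfrak p_n$.

\medskip\noindent\textbf{Step 3: the second moment in one block.}
We show that $\E Z_n^2\le C\mathfrak p_n$. Since $\xi_k\le e^{\gamma H}$ on $G_k$, the diagonal terms contribute $\bigO(\mathfrak p_n)$, and it suffices to bound $\sum_{k\ne l}\PP(G_k\cap G_l)$. For $k\ne l$ in $J_n$, let
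\[
m=\lceil\log(1+|k-l|)\rceil\in[1,n],\qquad\tau=n-m,\qquad S_i'=S_{\tau+i}(l)-S_\tau(k)\quad(1\le i\le m).
\]
By \eqref{cov}, two independent Brownian motions are a model for $(S(k),S')$. Also $U_{\tau+i}(l)=U_\tau(k)+\gamma_0i-S'_i$. Hence, by \eqref{good}, on $G_k\cap G_l$ the events $\mathcal B(S(k),y+3H,5H)$ and $\mathcal B(S',w,5H)$ both occur, where $w=\lceil U_\tau(k)+3H\rceil\ge\br\tau^{0.35}$.

We sum over the possible values of $w$ and use Lemma \ref{ballot}, with parameter $\gamma$ for the first path and $\gamma_0$ for the second:
\[
\PP(G_k\cap G_l)\le Ce^{-n}\mathfrak p_n\,e^{-m}\sum_{w\ge\br\tau^{0.35}}(1+w)e^{-w}.
\]
There are $\bigO(e^{n+m})$ pairs $(k,l)$ for each $m$, and the remaining sum over $\tau$ and $w$ is bounded. This proves the claim.

\medskip\noindent\textbf{Step 4: conclusion.}
Let $Z=\sum_{n\in\mathcal N}Z_n$. For $|n-n'|<n_2$ we use $2Z_nZ_{n'}\le Z_n^2+Z_{n'}^2$ and Step 3. For the other pairs we use \eqref{far}. This gives
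\[
\E Z^2\le C\,\E Z+\frac{1+\varepsilon'}{(1-\varepsilon')^2}(\E Z)^2 .
\]
By (i), $Z>0$ implies the event in the proposition. The result follows from $\PP(Z>0)\ge(\E Z)^2/\E Z^2$.
\end{proof}

\subsection{From the counting function to the points}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to treat $\Delta_k=\pm(\mu(x_k)-k)/\sqrt{2a}$ and finite $\mathcal N$. Take $\eta=\mp h/\sqrt a$ and $w=\sqrt{2a}\,u_n=\bigO(n)$. Since $\mu(x_k)\le l$ is equivalent to $h(l)+l\ge k$,
\begin{align*}
\pm(\mu(x_k)-k)>w&\ \Longrightarrow\ \mp h(l)>w-1&&\text{for }l=k\pm\lfloor w\rfloor,\\
\mp h(l)>w+1&\ \Longrightarrow\ \pm(\mu(x_k)-k)>w&&\text{for }k=l\mp(\lfloor w\rfloor+1).
\end{align*}
For large $n$, these shifts map $[e^n,e^{n+1})$ into $[\frac12e^n,3e^n]$ and $J_n$ into $[e^n,e^{n+1})$. In the range $1\le y\le2An$, a bounded change of $y$ changes $\mathfrak p_n(y)$ by a bounded factor.

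Proposition \ref{upper} with $y=\sqrt2\psi_n-a^{-1/2}$ therefore gives $\PP(\Delta_n^*>u_n)\le Cp_n$. If this $y$ is less than $1$, the same bound is trivial because $p_n\asymp1$. Summing over $n$ proves the upper bound.

For the lower bound, apply Proposition \ref{lower} with $2A$ in place of $A$ and $y_n=\sqrt2\psi_n+H+2a^{-1/2}$. The probability in \eqref{mainest} is then at least $(1+\varepsilon+C_\varepsilon/\Lambda)^{-1}$, provided that $\min\mathcal N$ exceeds some $n_3(\varepsilon)$. The choice $\varepsilon=1$ proves \eqref{mainest}. Since the $p_n$ are bounded, removing the indices below $n_3(\varepsilon)$ changes $\Lambda$ by at most $Cn_3(\varepsilon)$. Letting $\Lambda\to\infty$ and then $\varepsilon\to0$ proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) On the $n$-th block, $\sqrt{1+\epsilon}\log k=\sqrt{1+\epsilon}\,n+\bigO(1)$. This corresponds to $\psi_n\asymp\epsilon n+\log n$ and $p_n\asymp(\epsilon n+\log n)n^{-3/2}e^{-\epsilon n}$. Let $T=\log k_0$. The sum of $p_n$ over $n\ge T+\bigO(1)$ has order $T^{-1/2}\log T$ if $\epsilon T\le1$, and order $\epsilon^{-1}(\epsilon T+\log T)T^{-3/2}e^{-\epsilon T}$ otherwise. This is \eqref{rate}.

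(ii) For $\psi_n\le\sqrt n$ we have $p_n\asymp\psi_ne^{-2\psi_n}$. The integral converges if and only if $\sum\psi(n)e^{-2\psi(n)}$ does. If it converges, take $\psi_n=\min(\psi(n),\sqrt n)$ and use the Borel--Cantelli lemma. If it diverges, take $\psi_n=\psi(n+1)+1$ and keep only those $n$ beyond an arbitrary threshold for which $\psi_n\le\sqrt n$. Then $\Lambda=\infty$, so almost surely the barrier is crossed beyond that threshold.

(iii) Let $N=\lfloor\log k_0\rfloor$ and $m_n=n-\frac34\log n$. The choice $\mathcal N=[N-j,N-1]$, $\psi_n=1$ has $\Lambda\asymp j$. So for large $j$ and $N\ge n_0+j$, the maximum exceeds $m_N-j$ with probability close to $1$. For the other direction take $\mathcal N=[n_1,N]$ and $\psi_n=\min(n,m_N-m_n+j)$. Since $p_n\le Ce^{-\psi_n}$, we get $\Lambda\le C(e^{-n_1}+e^{-j})$. The finitely many indices $k<e^{n_1}$ do not affect tightness.
\end{proof}

\section{Fredholm determinants and proof of Theorem \ref{dpp}}\label{s3}

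We work on $L^2(\R)$, where $P$ is the orthogonal projection onto the frequencies $[-\pi,\pi]$. Let $\one_k$ be the indicator of $[-k,k]$. Throughout this section,
\begin{equation}\label{f}
f=\sum_k\lambda_k\one_k,\qquad\|\lambda\|_1\le M,\qquad\|\im\lambda\|_1\le1 .
\end{equation}
Constants may depend on $M\ge1$ but not on $\lambda$. For a bounded operator $Q$ with $Q^2=Q$ and $fQ$ trace class, put
\[
A_Q(f)=1+(e^f-1)Q,\qquad B_Q(f)=A_Q(f)e^{-fQ},\qquad\text{so that}\quad\det B_Q(f)=e^{-\tr fQ}\det A_Q(f).
\]

\begin{lemma}\label{sine}
We have $\|B_P(f)^{-1}\|\le C$ and $\det B_P(f)=\exp\big(\frac1{2\pi^2}\ell(\lambda,\lambda)+\bigO(1)\big)$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the convex set of $g\in L^1(\R)$ with $|g|\le2M$ and $|\im g|\le\frac32$. For $g\in\mathcal G$ we have $\re e^g\ge c$, so $Pe^gP$ has a uniformly bounded inverse on the range of $P$. The operator $A_P(g)$ is block triangular with diagonal blocks $Pe^gP$ and $1$. This proves the first claim.

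On $\mathcal G$ define, with the continuous branch of the logarithm,
\[
R(g)=\log\det\big(1+P(e^g-1)P\big)-\int g-\tfrac12V(g),\qquad V(g)=\tr(Pg^2P-PgPgP).
\]
We have $\|PgP\|_1\le\|g\|_{L^1}$. Differentiating along a segment in $\mathcal G$ therefore gives
\begin{equation}\label{lip}
|R(g)-R(g')|\le C\|g-g'\|_{L^1}.
\end{equation}
With $\kappa$ as in Section \ref{s2}, let $f_j=f*2^{-j}\kappa(2^{-j}\cdot)$ for $j\ge0$. Then $\|f-f_j\|_{L^1}\le C2^j$. Also $zf_j\in\mathcal G$ for $z$ in the complex $\frac1{2M}$-neighborhood $\mathcal D$ of $[0,1]$.

We claim that $z\mapsto R(zf_j)$ vanishes to order at least $2^j$ at $z=0$. Its Taylor coefficients of order $m\le2$ vanish by definition. For $m\ge3$, the coefficient is
\[
\sum_{l=1}^m\frac{(-1)^{l-1}}l\sum_{\substack{m_1+\dots+m_l=m\\ m_i\ge1}}\frac{(2\pi)^{-m}}{m_1!\cdots m_l!}\int_{\sum\xi_i=0}\prod_{i=1}^m\widehat{f_j}(\xi_i)\,\big(2\pi-\mathfrak m(\xi)-\mathfrak m(-\xi)\big)_+\,d\xi_1\cdots d\xi_{m-1},
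\]
where $\mathfrak m(\xi)=\max_{0\le i<l}(\xi_1+\dots+\xi_{m_1+\dots+m_i})$. Since $|\xi_i|\le2^{-j}$, the positive part can be dropped when $m\le2^j$. The terms containing $2\pi$ then sum to zero, because $\log(1+(e^z-1))=z$. Soshnikov's Main Combinatorial Lemma \cite{Sosh} states that, for $m\ge3$ and $\sum\xi_i=0$, the symmetrization in $\xi$ of
$\sum_l\frac{(-1)^l}l\sum_{m_1+\dots+m_l=m}\frac{\mathfrak m(\xi)}{m_1!\cdots m_l!}$
is zero. So the other terms vanish as well.

By \eqref{lip} and the Schwarz lemma on $\mathcal D$, there is $\varrho=\varrho(M)<1$ such that
\[
|R(f_j)-R(f_{j+1})|\le C2^j\varrho^{2^j},\qquad|R(f_j)|\le C\|f\|_{L^1}\varrho^{2^j}\to0 .
\]
Since also $|R(f)-R(f_0)|\le C$, summing over $j$ gives $|R(f)|\le C$.

Finally, the number variance of the sine process on an interval of length $r$ is $v(r)=\pi^{-2}\log(1+r)+\bigO(1)$. The covariance of the counts in $[-k,k]$ and $[-l,l]$ is $v(k+l)-v(|k-l|)$. Hence $V(f)=\pi^{-2}\ell(\lambda,\lambda)+\bigO(1)$.
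\end{proof}

We will use the following fact several times. It follows from $1/s=\int_0^\infty e^{-\tau s}d\tau$.
\begin{equation}\label{div}
\parbox{0.85\textwidth}{If $\varphi(Y)-\varphi(X)\ge d>0$ on $I\times J$, then dividing a kernel on $I\times J$ by $\varphi(Y)-\varphi(X)$ multiplies its trace norm by at most $1/d$.}
\end{equation}
In particular, $\|\one_IP\one_J\|_1\le\sqrt{|I||J|}/\operatorname{dist}(I,J)$ for intervals $I,J$.

Let $\mathbf K$ be the direct sum of $K$ and of its reflection to $(-\infty,0)$, and extend the $\chi_i$ to even functions. Then $\mathbf K^2=\mathbf K$. Since $P$ is locally trace class, the last bound and the hypothesis show that $E=\mathbf K-P$ is negligible on $\R$, and that
\begin{equation}\label{Poff}
\|\chi_iP\chi_j\|_1\le C2^{-|i-j|/2}\qquad\text{for }|i-j|\ge2 .
\end{equation}
In particular $fP$ and $f\mathbf K$ are trace class.

\begin{lemma}\label{pert}
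$\|B_{\mathbf K}(f)-B_P(f)\|_1\le C$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{comm}
\|[f,E]\|_1+\|[f,P]E\|_1\le C .
\end{equation}
By linearity we may take $f=\one_k$, with $k\in I_b$ say. For any $Q$, the block $\chi_i[\one_k,Q]\chi_j$ vanishes unless $\min(i,j)\le b\le\max(i,j)$, and its trace norm is at most $2\|\chi_iQ\chi_j\|_1$. This bounds $[\one_k,E]$. By \eqref{Poff} it also bounds the sum of the blocks of $[\one_k,P]$ with $|i-j|\ge2$. At most five blocks remain. They have bounded operator norm, and $\|\chi_jE\|_1\le C$. This proves \eqref{comm}.

Since $P$ and $\mathbf K$ are idempotent, $PE=E(1-\mathbf K)$. Thus $PfE-E(1-\mathbf K)f=P[f,E]$, and Duhamel's formula gives
\[
e^{-sPf}E=Ee^{-s(1-\mathbf K)f}-\int_0^se^{-rPf}P[f,E]\,e^{-(s-r)(1-\mathbf K)f}dr .
\]
Together with \eqref{comm}, this yields
\begin{equation}\label{comm2}
\|[f,P]e^{-sPf}E\|_1\le C,\qquad0\le s\le1 .
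\end{equation}
For idempotent $Q$, direct differentiation gives
\[
\tfrac d{dt}B_Q(tf)=(e^{tf}-1)(1-Q)fQ\,e^{-tfQ}=(e^{tf}-1)[f,Q]\,e^{-tQf}Q .
\]
The difference between $[f,Q]e^{-tQf}Q$ for $Q=\mathbf K$ and for $Q=P$ is
\[
[f,E]e^{-t\mathbf Kf}\mathbf K+[f,P]e^{-tPf}E-\int_0^t[f,P]e^{-sPf}E\,fe^{-(t-s)\mathbf Kf}\mathbf K\,ds .
\]
Its trace norm is bounded, by \eqref{comm} and \eqref{comm2}. Integrating over $t\in[0,1]$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dpp}]
By Lemmas \ref{sine} and \ref{pert}, $B_{\mathbf K}(f)=B_P(f)(1+D)$ with $\|D\|_1\le C$. Hence, with $a=\frac1{2\pi^2}$,
\begin{equation}\label{key}
\big(\E e^{\br{\lambda,h-\E h}}\big)^2=\det B_{\mathbf K}(f)=\det(1+D)\,e^{a\ell(\lambda,\lambda)+\bigO(1)},\qquad|\det(1+D)|\le C .
\end{equation}
For $f=\pm\one_k$, comparison with condition (2) gives $e^{\pm\E h(k)}\ge c$. So $\E h(k)$ is bounded, and \eqref{key} proves condition (1) with $\delta=1$.

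Now let $f=\gamma\one_k$ and $g=\gamma'\one_l$ with $\gamma,\gamma'\in[-M,M]$ and $l/k$ large. By \eqref{key} and condition (2), $|\det(1+D)|\ge c$. The standard inequality $\|(1+D)^{-1}\|\le e^{\|D\|_1}/|\det(1+D)|$ then shows that $A_{\mathbf K}(f)$ has a uniformly bounded inverse. The same holds for $A_{\mathbf K}(g)$. Finally,
\[
A_{\mathbf K}(f+g)-A_{\mathbf K}(f)A_{\mathbf K}(g)=(e^f-1)(1-\mathbf K)e^g\mathbf K=(e^\gamma-1)(e^{\gamma'}-1)\,\one_k\mathbf K(1-\one_l)\mathbf K .
\]
By \eqref{Poff} and the negligibility of $E$, this operator has trace norm $\bigO((k/l)^c)$. Hence
\[
\det A_{\mathbf K}(f+g)=\det A_{\mathbf K}(f)\det A_{\mathbf K}(g)\,\big(1+\bigO((k/l)^c)\big),
\]
and taking square roots gives condition (3).
\end{proof}

\section{Steepest descent analysis}\label{s4}

The map $x\mapsto x^\theta$ sends Wright's process with parameters $(\theta,\alpha)$ to the one with parameters $(\frac1\theta,\frac{1+\alpha}\theta-1)$ \cite{Bor}, and it leaves the numbers $\mu(x_k)$ unchanged. We may therefore assume that $\theta\le1$. Both $F^{\rm Wr}$ and $F^{\rm Me}$ then have the form
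\begin{equation}\label{F}
F(z)=\frac{\Gamma(z+b_0)\,\Pi(z)}{\prod_{j=1}^d\Gamma((b_j-z)/\theta)},\qquad0<\theta\le1,\quad d\ge1,\quad b_0>-\tfrac12,\quad b_1,\dots,b_d>\tfrac12,
\end{equation}
where $\Pi$ is a real polynomial with all zeros in $(\frac12,\infty)$. For $F^{\rm Me}$, we have $d=r-q$ and $\Pi(z)=\prod_{j\le q}\Gamma(1+\mu_j-z)/\Gamma(1+\nu_j-z)$. In this section $\mathbb K$ is given by \eqref{MB} with any $F$ of the form \eqref{F}. We set
\[
\rho=\frac\theta{\theta+d},\qquad\beta=\pi(1-\rho)\in[\tfrac\pi2,\pi),\qquad s=\theta^{1-\rho}x^\rho,\qquad X=\frac{s\sin\beta}{\pi\rho}=\mu(x),
\]
and we define $t$ and $Y$ from $y$ in the same way.

\subsection{Saddle points and contours}

By Stirling's formula, there are $b\in\R$ and $C_F\neq0$ such that, as $z\to\infty$ in closed subsectors of the open upper half plane,
\begin{equation}\label{stir}
F(z)x^{-z}=C_F\,z^b\,e^{sg(z/s)/\rho}\big(1+\bigO(1/z)\big),\qquad g(w)=w(\log w-i\beta-1).
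\end{equation}
The only critical point of $g$ in the upper half plane is $e^{i\beta}$. It is simple, and $g(e^{i\beta})=-e^{i\beta}$.

Let $\Sigma$ consist of the two rays from $1$ through $e^{\pm i\beta}$, and let $\widetilde\Sigma$ consist of the two rays from $-1$ through $e^{\pm i\beta}$. We orient both upward. The upper rays have the directions $ie^{i\beta/2}$ and $e^{i\beta/2}$. The gradient of $\re g$ is $(\log|w|,\ \beta-\arg w)$. Along either upper ray, both of its components change sign exactly at $e^{i\beta}$. Inspecting the signs, we see that $\re g$ has a strict global maximum at $e^{i\beta}$ on the upper ray of $\Sigma$, and a strict global minimum there on the upper ray of $\widetilde\Sigma$. Both extrema are nondegenerate, and $|\re g|\asymp|w|\log|w|$ at infinity on these rays.

Define $\omega(X)=X^be^{-\pi X\cot\beta}$ for $X\ge1$ and $\omega(X)=x^{-1/2}$ for $X<1$. Since $dy/y=dY/(\rho Y)$, the kernel
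\begin{equation}\label{unf}
K(X,Y)=\frac{\omega(Y)}{\omega(X)}\,\frac{y\,\mathbb K(x,y)}{\rho\sqrt{XY}}
\end{equation}
is obtained from $\mathbb K$ by a change of variables and a conjugation. For our processes, it is therefore a correlation kernel of the points $\mu(x_k)$.

\subsection{Asymptotics of the kernel}

\begin{proposition}\label{asy}
Let $X_0$ be a large constant.
\begin{enumerate}
\item[(a)] There is a constant $c_1$ such that, for $X,Y$ in the half strip $\{\re\ge X_0,\ |\im|\le2\}$,
\[
K(X,Y)=P(X,Y)+\frac{c_1e^{-i\pi(X+Y)}}{Xe^{i\beta}-Ye^{-i\beta}}+\frac{\overline{c_1}\,e^{i\pi(X+Y)}}{Xe^{-i\beta}-Ye^{i\beta}}+\bigO\Big(\frac1{\min(|X|,|Y|)\,|X-Y|}\Big).
\]
\item[(b)] For each fixed $i$ and all $j\ge0$, $\|\chi_iK\chi_j\|_1+\|\chi_jK\chi_i\|_1\le C_i2^{-j/2}$.
\item[(c)] Let $x$ lie in a compact subset of $(0,\infty)$. Then $|\mathbb K(x,y)|+|\mathbb K(y,x)|\le Cy^{\epsilon_0-1/2}$ for $Y\le1$, and
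\[
|\mathbb K(x,y)|\le\frac C{y\,\omega(Y)\sqrt Y},\qquad|\mathbb K(y,x)|\le\frac{C\omega(Y)}{\sqrt Y}\qquad\text{for }Y\ge1 .
\]
These bounds are uniform for $\theta\in[\frac12,1]$ when the other parameters in \eqref{F} are fixed.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal L=F'/F$. We integrate by parts in \eqref{MB} with the vector field $\partial_u+\partial_v$, which annihilates $u-v$. This gives
\begin{equation}\label{G}
K(X,Y)=\frac{\omega(Y)}{\omega(X)}\frac{G(x,y)}{\sqrt{XY}\log(X/Y)},\qquad
G(x,y)=\frac1{4\pi^2}\iint\Omega(u,v)\,x^{-u}y^v\,du\,dv,
\end{equation}
where
\[
\Omega(u,v)=\frac{F(u)}{F(v)}\,\frac{\mathcal L(u)-\mathcal L(v)}{u-v}=\frac{F'(u)(1/F)(v)+F(u)(1/F)'(v)}{u-v}.
\]
This function is analytic unless $u$ is a pole of $F$ or $v$ is a pole of $1/F$. In particular it is regular at $u=v$. So we may move $\mathcal C$ to $s\Sigma$ when $s$ is large, and independently $\widetilde{\mathcal C}$ to $t\widetilde\Sigma$ when $t$ is large.

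Put $\mathcal F(z)=(1+|z|)^b|x^ze^{sg(z/s)/\rho}|$ for $\im z\ge0$, and $\mathcal F(\bar z)=\mathcal F(z)$. This function does not depend on $x$. By Stirling's formula and the reflection formula, for large $z$ we have $|F|\le C\mathcal F$ outside any sector around the negative axis, and $|1/F|\le C/\mathcal F$ outside any sector around the positive axis. Cauchy's estimate on discs of radius $1/\log|z|$ gives the same bounds for the derivatives, with an extra factor $\log|z|$. It follows that on all our contours
\begin{equation}\label{Om}
|\Omega(u,v)|\le C\,\frac{\mathcal F(u)}{\mathcal F(v)}\,\frac{\log(2+|u|+|v|)}{1+|u|+|v|}.
\end{equation}
This is clear if $u,v$ are bounded or if $|u-v|\ge c(|u|+|v|)$. In the remaining case, $u$ and $v$ lie in a common sector away from the real axis, where $\mathcal L'(z)=\bigO(1/z)$. By Laplace's method,
\begin{equation}\label{lap}
\int_{s\Sigma}\mathcal F(u)|x^{-u}||du|\le C\sqrt X\,\omega(X),\qquad\int_{t\widetilde\Sigma}\frac{|y^v|}{\mathcal F(v)}|dv|\le\frac{C\sqrt Y}{\omega(Y)} .
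\end{equation}

\medskip\noindent(a) Let $X,Y$ first be real, and write $u=sw$, $v=tw'$ and $\mathfrak a=(1+|\log(X/Y)|)/(X+Y)$. If $w$ or $w'$ is outside fixed small discs around $e^{\pm i\beta}$, then \eqref{lap} gains a factor $e^{-c\min(X,Y)}$. By \eqref{Om}, this part of $G$ is at most a constant times
\begin{equation}\label{err}
\frac{\omega(X)}{\omega(Y)}\,\frac{\mathfrak a\sqrt{XY}}{\min(X,Y)} .
\end{equation}
Inside the discs, \eqref{stir} gives $\mathcal L=\mathcal L_0+\bigO(1/z)$ with an analytic error term. Here $\mathcal L_0(z)=\log x+\rho^{-1}\log(z/(se^{\pm i\beta}))$ for $\pm\im z>0$, which does not depend on $x$. Hence
\[
\frac{\mathcal L(u)-\mathcal L(v)}{u-v}=\frac{\mathcal L_0(sw)-\mathcal L_0(tw')}{sw-tw'}+\bigO\Big(\frac1{st}\Big).
\]
The first term on the right is analytic in $(w,w')$ and is $\bigO(\mathfrak a)$ on each product of discs, uniformly in $s,t$. At the centers its numerator equals $\rho^{-1}\log(X/Y)$. So Laplace's method in each variable evaluates the four contributions up to the error \eqref{err}.

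The pair $(w,w')=(e^{i\beta},e^{i\beta})$ contributes
\[
\frac{ie^{i\beta/2}\sqrt{2\pi\rho s}\cdot e^{i\beta/2}\sqrt{2\pi\rho t}}{4\pi^2}\,\frac{\log(X/Y)}{\rho e^{i\beta}(s-t)}\Big(\frac st\Big)^be^{-(s-t)e^{i\beta}/\rho}
=\frac{\omega(X)}{\omega(Y)}\sqrt{XY}\log\frac XY\cdot\frac{ie^{-i\pi(X-Y)}}{2\pi(X-Y)} .
\]
The pair $(e^{-i\beta},e^{-i\beta})$ contributes the complex conjugate, and together they produce $P(X,Y)$. The same computation for the two mixed pairs produces the terms with $c_1$. The error term has the stated form because $\mathfrak a/|\log(X/Y)|\le C/|X-Y|$.

For complex $X,Y$ we use the contours that belong to their real parts. With $s_0=\re s$, this adds the factor $\exp(-\frac{s_0w}\rho\log\frac s{s_0})$ to the integrand, and a similar factor in $w'$. This factor is analytic, is bounded by $e^{C|w|}$, and equals $e^{-(s-s_0)w/\rho}(1+\bigO(1/s_0))$ at the saddle points. So the same argument applies.

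\medskip\noindent(b) For $u\in\mathcal C$ and $v\in\widetilde{\mathcal C}$, the functions $x^{-u}/(\omega(X)\sqrt X)$ and $y^v\omega(Y)/\sqrt Y$ have $L^2$ norms at most $C^{1+|u|}$ and $C^{1+|v|}$ on any fixed bounded interval. The functions $\mathcal F$ on $\mathcal C$ and $1/\mathcal F$ on $\widetilde{\mathcal C}$ decay faster than any exponential. Thus on bounded squares \eqref{MB} represents $K$ as an integral of rank one operators that converges in trace norm.

For $X\in I_i$ and $Y\in I_j$ with $j$ large, use \eqref{G} with $u\in\mathcal C$ and $v\in t\widetilde\Sigma$. By \eqref{Om} and \eqref{lap},
\begin{equation}\label{mixed}
G(x,y)=\int_{\mathcal C}x^{-u}Q_u(y)\,du,\qquad|Q_u(y)|\le C\mathcal F(u)\frac{\log Y}{\omega(Y)\sqrt Y}.
\end{equation}
So $K(X,Y)\log(X/Y)$ has trace norm at most $Cj2^{-j/2}$ on $I_i\times I_j$. By \eqref{div} with $\varphi=\log$, we get $\|\chi_iK\chi_j\|_1\le C2^{-j/2}$. The other bound follows in the same way, with $u\in s\Sigma$ and $v\in\widetilde{\mathcal C}$.

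\medskip\noindent(c) For bounded $Y$ this follows from \eqref{MB}. For large $Y$ it follows from \eqref{mixed} and its counterpart with the variables exchanged. All estimates used are uniform for $\theta\in[\frac12,1]$, since $\beta$ then stays in a compact subset of $(0,\pi)$.
\end{proof}

\subsection{The reproducing property}

\begin{lemma}\label{rep}
For $x,z>0$, we have $\int_0^\infty\mathbb K(x,y)\mathbb K(y,z)\,dy=\mathbb K(x,z)$.
\end{lemma}

\begin{proof}
Assume first that $\beta>\pi/2$, so that $\varkappa=-\pi\cot\beta>0$. By \eqref{MB}, $\mathbb K(x,y)=\int_0^1\mathsf p(\sigma x)\mathsf q(\sigma y)\,d\sigma$, where
\[
\mathsf p(x)=\frac1{2\pi i}\int_{\mathcal C}F(u)x^{-u}du=\sum_{m\ge0}r_mx^{b_0+m},\qquad\mathsf q(y)=\frac1{2\pi i}\int_{\widetilde{\mathcal C}}\frac{y^{v-1}}{F(v)}dv .
\]
Here $r_m\ne0$ is the residue of $F$ at $-b_0-m$, and $|r_m|\le C^{m+1}m!^{-1/\rho}$. Evaluating the $u$-integral in \eqref{MB} by residues, we find
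\[
y\,\mathbb K(x,y)=\frac1{2\pi i}\int_{\widetilde{\mathcal C}}\mathcal M(v)y^vdv,\qquad\mathcal M(v)=\frac1{F(v)}\sum_{m\ge0}\frac{r_mx^{b_0+m}}{v+b_0+m}.
\]
The function $\mathcal M$ is analytic for $\re v\le\frac12$, and $\mathcal M(-b_0-m)=x^{b_0+m}$. Since $\beta>\pi/2$, \eqref{stir} shows that the integrand decays exponentially between $\widetilde{\mathcal C}$ and any vertical line in that half plane. We move the contour to such a line, and Mellin inversion gives
\[
\int_0^\infty\mathbb K(x,y)\,y^{b_0+m}dy=x^{b_0+m},\qquad m\ge0 .
\]
By Proposition \ref{asy}(c), $|\mathbb K(x,y)|\le e^{-(\varkappa+o(1))Y}$ as $y\to\infty$. Also $\sum|r_m|y^m\le Ce^{CY}$. So for small $\sigma>0$ we may sum over $m$ and obtain
\begin{equation}\label{Kp}
\int_0^\infty\mathbb K(x,y)\,\mathsf p(\sigma y)\,dy=\mathsf p(\sigma x).
\end{equation}
For complex $\sigma$ near $(0,1)$, we move the contour in $\mathsf p(\sigma y)$ to $|\sigma|^\rho t\Sigma$. This gives
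$|\mathsf p(\sigma y)|\le\exp\big(|\sigma|^\rho(\varkappa+C|\arg\sigma|+o(1))Y\big)$.
Both sides of \eqref{Kp} are therefore analytic in a neighborhood of $(0,1)$, and \eqref{Kp} holds for all $\sigma\in(0,1)$.

Multiply \eqref{Kp} by $\mathsf q(\sigma z)=\bigO(\sigma^{\epsilon_0-1/2})$ and integrate over $0<\sigma<\sigma_0<1$. The double integral converges absolutely, and we get
\[
\int_0^\infty\mathbb K(x,y)\,\mathbb K(\sigma_0y,\sigma_0z)\,dy=\mathbb K(\sigma_0x,\sigma_0z).
\]
By Proposition \ref{asy}(c), the integrand is $\bigO(y^{2\epsilon_0-1})$ near $0$ and $\bigO(1/(yY))$ near $\infty$, uniformly for $\sigma_0\in[\frac12,1]$. Letting $\sigma_0\to1$ proves the lemma when $\beta>\pi/2$.

The remaining case is $\theta=d=1$. It follows by letting $\theta\uparrow1$ in \eqref{F}, because the same dominating bounds are uniform in $\theta$.
\end{proof}

\section{Proof of Theorem \ref{edge}}\label{s5}

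We first convert pointwise estimates into trace norm estimates.

\begin{lemma}\label{trace}
Let $i,j\ge3$. We have $\|\chi_iR\chi_j\|_1\le C2^{-|i-j|/2}$ in each of the following cases:
\begin{enumerate}
\item[(a)] $R=e^{\pm\sqrt{-1}\pi X}R_0(X,Y)e^{\pm\sqrt{-1}\pi Y}$, with any choice of signs, where $|R_0|+X|\partial_XR_0|\le C/(X+Y)$ on $I_i\times I_j$;
\item[(b)] $R$ is analytic and $|R|\le C/(\min(|X|,|Y|)\,|X-Y|)$ for complex $X,Y$ within distance $2$ of $I_i,I_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\partial^2$ be the Neumann Laplacian on an interval $I$, and let $d>0$. The operator $(1-d^2\partial^2)^{-1/2}$ has squared Hilbert--Schmidt norm $\sum_{k\ge0}(1+(\pi kd/|I|)^2)^{-1}\le1+|I|/d$. Factoring it out gives
\begin{equation}\label{sob}
\|\one_IR\one_J\|_1\le(1+|I|/d)^{1/2}\big(\|R\|_{L^2(I\times J)}+d\,\|\partial_XR\|_{L^2(I\times J)}\big).
\end{equation}
In case (a), apply this to $R_0$ with $d=|I_i|$.

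In case (b) we may assume that $i\le j$. We use Cauchy's formula in $X$, on a circle of radius $2$ if $|X-Y|\le1$ and of radius $\frac12$ otherwise. It gives $|R|+|\partial_XR|\le C2^{-i}/(1+|X-Y|)$ on $I_i\times I_j$. The $L^2$ norm of $1/(1+|X-Y|)$ on this rectangle is $\bigO(2^{i/2})$ if $j-i\le1$, and $\bigO(2^{(i-j)/2})$ otherwise. Now use \eqref{sob} with $d=1$.
\end{proof}

Condition (2) of Assumptions \ref{ass} follows from \eqref{onepoint}. By Theorem \ref{dpp}, it remains to check in each case that $K-P$ is negligible and that $K^2=K$.

\paragraph{The hard edge processes.}
Let $K$ be given by \eqref{unf}. If $i$ and $j$ are both large, the bound on $\chi_i(K-P)\chi_j$ follows from Proposition \ref{asy}(a) and Lemma \ref{trace}. The other blocks are covered by Proposition \ref{asy}(b) and \eqref{Poff}. Lemma \ref{rep} gives $K^2=K$. This includes the Bessel process, for which the numbers $\mu(x_k)$ are those of Wright's process with $\theta=1$.

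\paragraph{The Airy process.}
Let $X=\mu(x)$, $Y=\mu(y)$ and $K(X,Y)=\mathbb K(x,y)/\sqrt{\mu'(x)\mu'(y)}$. This operator is unitarily equivalent to the Airy kernel. So it is an orthogonal projection, and each block $\chi_iK\chi_j$ is trace class. For $X\to\infty$ with bounded imaginary part, we have \cite[\S9.7]{NIST}
\[
{\rm Ai}(-x)=\frac{\cos(\pi X-\frac\pi4)+\bigO(1/X)}{\sqrt\pi\,x^{1/4}},\qquad{\rm Ai}'(-x)=\frac{x^{1/4}}{\sqrt\pi}\big(\sin(\pi X-\tfrac\pi4)+\bigO(1/X)\big).
\]
On $\mu^{-1}(I_i)$, these two functions have $L^2$ norms $\bigO(2^{i/6})$ and $\bigO(2^{i/2})$. For $j\ge i+2$, \eqref{div} with $\varphi=\mu^{-1}$ therefore gives
\[
\|\chi_iK\chi_j\|_1\le C2^{i/6+j/2-2j/3}=C2^{-(j-i)/6}.
\]
Together with \eqref{Poff} and symmetry, this handles all blocks with $|i-j|\ge2$. For $|i-j|\le1$ and $i$ large, the same asymptotics give
\[
K(X,Y)=\frac1{3\pi(XY)^{1/3}}\Big(\frac{\sin\pi(X-Y)}{X^{1/3}-Y^{1/3}}-\frac{\cos\pi(X+Y)}{X^{1/3}+Y^{1/3}}\Big)+\bigO\Big(\frac1{|X|\,|X-Y|}\Big).
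\]
The function $\frac1{3(XY)^{1/3}(X^{1/3}-Y^{1/3})}-\frac1{X-Y}$ is smooth on $(0,\infty)^2$ and homogeneous of degree $-1$. So Lemma \ref{trace} bounds these blocks of $K-P$ as well.

\medskip
Assumptions \ref{ass} thus hold for all four processes. To obtain \eqref{lil}, apply Corollary \ref{cor}(ii) with $\psi(t)=\frac12\log t+\log_2t+c\log_3t$ for large $t$. Then $\psi e^{-2\psi}\asymp1/(t\log t\,(\log_2t)^{2c})$, which is integrable if and only if $c>\frac12$. \qed

\appendix
\section{Brownian barrier estimates}\label{app}

We prove Lemma \ref{bm}. Estimates of this kind go back to \cite{Bramson}.

Let $f(t)=\br t_m^{0.45}-1$. We first show that a Brownian bridge $U$ of length $m$ from $y>0$ to $z>0$ satisfies
\begin{equation}\label{bridge}
c\,(1-e^{-2yz/m})\le\PP(U\ge f)\le\PP(U\ge-f)\le C\,(1-e^{-2yz/m}).
\end{equation}
The function $f$ is concave and vanishes at $0$ and $m$. With the positive measure $\nu=-f''$ on $(0,m)$, both $\int f'^2dt$ and $\int\br t^{1/2}d\nu$ are bounded uniformly in $m$. Let $U^0$ be $U$ minus its chord. Since $\PP(U\ge0)=1-e^{-2yz/m}$, the Cameron--Martin formula gives
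\[
\PP(U\pm f\ge0)=e^{-\frac12\int f'^2}\,(1-e^{-2yz/m})\,\E\big[e^{\pm\int U^0d\nu}\,\big|\,U\ge0\big].
\]
Given $U\ge0$, the path $U$ is a Bessel bridge of dimension three. It can be realized as the modulus of a three-dimensional Brownian bridge from a point of modulus $y$ to a random point of modulus $z$. By the triangle inequality, $U^0\le|\mathbf b|$, where $\mathbf b$ is a three-dimensional bridge from $0$ to $0$. Jensen's inequality for the normalized measure $\br t^{1/2}d\nu$ gives $\E\exp\int|\mathbf b|\,d\nu\le C$, and hence $\E\exp(-\int|\mathbf b|\,d\nu)\ge c$. This proves \eqref{bridge}.

\begin{proof}[Proof of Lemma \ref{bm}]
(a) If an interior factor was deleted, let $\mathcal T$ be $\mathcal T_m$ without the corresponding time. Otherwise let $\mathcal T=\mathcal T_m$. The gaps of $\mathcal T$ still have length at most $C\br t^{2/3}$. Let $R$ be the least integer $r\ge1$ such that $|U_m|\le r$ and $U_j\ge-r\br j^{0.4}$ for all $j\in\mathcal T$. If $R>3$, one of the remaining factors is at most $\phi(-(R-3)/L)$. So the product is at most $C_LR^{-100}$.

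Let $\bar U$ be the linear interpolation of $U$ on $\mathcal T$. On $\{R\le r\}$, concavity gives $\bar U_t\ge-r\br t^{0.4}$ for all $t$. The process $U-\bar U$ is independent of $R$ and consists of independent bridges. The bridge on a gap goes below $-\br t^{0.4}$ with probability at most $\exp(-c\min\br t^{2/15})$, where the minimum is over the gap. So with probability at least $c$ none of them does, and
\[
c\,\PP(R\le r)\le\PP\big(|U_m|\le r,\ U_t\ge-(r+1)\br t^{0.4}\text{ for all }t\big).
\]
We have $(r+1)\br t^{0.4}\le f(t)+1+(r+1)^9$, and the density of $U_m$ is at most $m^{-1/2}$. We condition on $U_m$ and apply \eqref{bridge} to $U+1+(r+1)^9$. This gives $\PP(R\le r)\le Cr^{19}(1+y)m^{-3/2}$. Multiplying by $r^{-100}$ and summing over $r$ proves (a).

(b) Here $U_m$ is centered Gaussian with variance $m$. By \eqref{bridge}, the event $\{1\le U_m\le2,\ U\ge f\}$ has probability at least $c_A\,y\,m^{-3/2}$. On this event, the factor of $\Phi_m^+$ with index $j$ is at least $\phi((\br j^{0.1}-3\br j^{0.05})/L)$. By \eqref{phi}, $\Phi_m^+(U)\ge c_L$ there.
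\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Aiz} L. Aizenberg, Multidimensional analogues of Bohr's theorem on power series, \emph{Proc. Amer. Math. Soc.} \textbf{128} (2000).
\bibitem{ABB} L.-P. Arguin, D. Belius and P. Bourgade, Maximum of the characteristic polynomial of random unitary matrices, \emph{Comm. Math. Phys.} \textbf{349} (2017).
\bibitem{ABR} L.-P. Arguin, P. Bourgade and M. Radziwi\l\l, The Fyodorov--Hiary--Keating conjecture I, arXiv:2007.00988.
\bibitem{Ber} S. Berezin, Critical process: rigidity and variance saturation, arXiv:2612.01759.
\bibitem{Bor} A. Borodin, Biorthogonal ensembles, \emph{Nuclear Phys. B} \textbf{536} (1999).
\bibitem{BB} T. Bothner and R. Buckingham, Large deformations of the Tracy--Widom distribution I: non-oscillatory asymptotics, \emph{Comm. Math. Phys.} \textbf{359} (2018).
\bibitem{BLZ} P. Bourgade, P. Lopatto and O. Zeitouni, Optimal rigidity and maximum of the characteristic polynomial of Wigner matrices, \emph{Geom. Funct. Anal.} \textbf{35} (2025).
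\bibitem{BD} N. Bradinoff and M. Duits, On Toeplitz determinants and CUE linear statistics with slow Fourier decay, arXiv:2608.13182.
\bibitem{Bramson} M. Bramson, Maximal displacement of branching Brownian motion, \emph{Comm. Pure Appl. Math.} \textbf{31} (1978); Convergence of solutions of the Kolmogorov equation to travelling waves, \emph{Mem. Amer. Math. Soc.} \textbf{44} (1983).
\bibitem{Ch} C. Charlier, Exponential moments and piecewise thinning for the Bessel point process, \emph{Int. Math. Res. Not.} (2021).
\bibitem{CC} C. Charlier and T. Claeys, Global rigidity and exponential moments for soft and hard edge point processes, \emph{Probab. Math. Phys.} \textbf{2} (2021). Numbering as in arXiv:2002.03833.
\bibitem{CC2} C. Charlier and T. Claeys, Large gap asymptotics for Airy kernel determinants with discontinuities, \emph{Comm. Math. Phys.} \textbf{375} (2020).
\bibitem{CL} C. Charlier and J. Lenells, The hard-to-soft edge transition: exponential moments, central limit theorems and rigidity, arXiv:2104.11494.
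\bibitem{CMN} R. Chhaibi, T. Madaule and J. Najnudel, On the maximum of the C$\beta$E field, \emph{Duke Math. J.} \textbf{167} (2018).
\bibitem{CFLW} T. Claeys, B. Fahs, G. Lambert and C. Webb, How much can the eigenvalues of a random Hermitian matrix fluctuate?, \emph{Duke Math. J.} \textbf{170} (2021).
\bibitem{CGS} T. Claeys, M. Girotti and D. Stivigny, Large gap asymptotics at the hard edge for product random matrices and Muttalib--Borodin ensembles, \emph{Int. Math. Res. Not.} (2019).
\bibitem{CG} I. Corwin and P. Ghosal, Lower tail of the KPZ equation, \emph{Duke Math. J.} \textbf{169} (2020).
\bibitem{DL} D. Dai and C. Lu, On the eigenvalue rigidity of the Jacobi unitary ensemble, arXiv:2511.18967.
\bibitem{DRZ} J. Ding, R. Roy and O. Zeitouni, Convergence of the centered maximum of log-correlated Gaussian fields, \emph{Ann. Probab.} \textbf{45} (2017).
\bibitem{Ehr} T. Ehrhardt, A generalization of Pincus' formula and Toeplitz operator determinants, \emph{Arch. Math.} \textbf{80} (2003).
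\bibitem{Fahs} B. Fahs, Uniform asymptotics of Toeplitz determinants with Fisher--Hartwig singularities, \emph{Comm. Math. Phys.} \textbf{383} (2021).
\bibitem{FMN} V. F\'eray, P.-L. M\'eliot and A. Nikeghbali, \emph{Mod-$\phi$ Convergence}, Springer, 2016.
\bibitem{HP} D. Holcomb and E. Paquette, The maximum deviation of the Sine$_\beta$ counting process, \emph{Electron. Commun. Probab.} \textbf{23} (2018).
\bibitem{LP} G. Lambert and E. Paquette, The law of large numbers for the maximum of almost Gaussian log-correlated fields coming from random matrices, \emph{Probab. Theory Related Fields} \textbf{173} (2019).
\bibitem{LY} C. Lu and X. Yue, On the eigenvalue rigidity of the Laguerre unitary ensemble, arXiv:2607.11547.
\bibitem{NIST} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.
\bibitem{PZ} E. Paquette and O. Zeitouni, The extremal landscape for the C$\beta$E ensemble, \emph{Forum Math. Sigma} \textbf{13} (2025).
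\bibitem{Sosh} A. Soshnikov, The central limit theorem for local linear statistics in classical compact groups and related combinatorial identities, \emph{Ann. Probab.} \textbf{28} (2000).
\bibitem{Zhong} C. Zhong, Large deviation bounds for the Airy point process, arXiv:1910.00797.
\end{thebibliography}
\end{document}
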